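\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Compressed toric rings are unobstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normal affine semigroup is called compressed if its support forms take only the values $0$ and $1$ on its generators. The corresponding toric rings include the edge rings of all bipartite graphs, all Hibi rings and the stable set rings of all perfect graphs. We prove that in characteristic zero every such ring is unobstructed. Neither a Gorenstein hypothesis nor a bound on the dimension is needed. We also give a combinatorial basis of the cotangent module $T^1$. It follows that the completion of a compressed toric ring is the quotient of a rigid normal Cohen--Macaulay domain by a regular sequence. It also follows that the toric varieties of compressed polytopes, and the Schubert varieties in Grassmannians, are smooth points of their Hilbert schemes.
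\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The subject of this paper is the question which infinitesimal deformations of a toric ring can be continued to higher order. Bigdeli, Herzog and Lu \cite{BHL} computed the cotangent module $T^1(R)$ of a toric ring $R$ and studied separations, a special kind of deformation which can always be continued. For the edge ring of a bipartite graph they showed that a separation exists whenever $T^1(R)$ is non-zero in the corresponding degree. They also found an edge ring which is inseparable but not rigid, so separations do not account for all deformations. Further rigid and non-rigid edge rings were found by Portakal \cite{P}. Here we determine the infinitesimal deformation theory of all these rings, in all degrees and to all orders.

Throughout, $K$ is a field of characteristic $0$. An {\em Artin ring} means an Artinian local $K$-algebra with residue field $K$. A $K$-algebra $R$ is {\em unobstructed} if for every surjection $A'\to A$ of Artin rings, each flat deformation of $R$ over $A$ lifts to $A'$. A positive normal affine semigroup $H$ is {\em compressed} if each of its support forms takes only the values $0$ and $1$ on the minimal generators of $H$. Our main result (Theorem~\ref{main}) is:

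\medskip
\begin{center}
{\em If $H$ is compressed, then $K[H]$ is unobstructed.}
\end{center}
\medskip

Toric rings in general do not behave in this way. Altmann \cite{A1} constructed homogeneous deformations from Minkowski decompositions, and showed in \cite{A2} that they often cannot be combined. For instance, the versal base of the cone over the del Pezzo surface of degree $6$ is the union of a line and a plane. In that example the support forms take the values $0$, $1$ and $2$. Even smooth projective toric threefolds can be obstructed, see \cite{IR}.

The closest earlier result in the positive direction is due to Filip and Zalar \cite{FZ}, who proved that affine terminal Gorenstein toric varieties of dimension at most four are unobstructed. Vanishing theorems for the obstruction space $T^2$ in the Gorenstein case are given in \cite{AvS}. Compressed toric rings are usually not Gorenstein, their singularities are usually not isolated, and $T^2$ need not vanish (Remark~\ref{T2}).

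In Section~1 we prove two exchange properties of the facets of a compressed semigroup. They are used in Section~2 to compute $T^1(K[H])$. The answer (Theorem~\ref{T1}) is that a degree contributes only if a certain family of facets is a non-trivial product. The dimension is then the number of factors minus one.

Section~3 contains a criterion for a Gorenstein ring $S/I$ to be unobstructed, in terms of the local cohomology of $S/I^2$. It combines two known ideas. One is the $T^1$-lifting principle of Ran and Kawamata \cite{R,Ka}, see also \cite{FM}. The other is that base change theorems follow when local cohomology classes lift to all thickenings, as in the work of Koll\'ar and Kov\'acs \cite{KK} and of Dao, De Stefani and Ma \cite{DDM}. In Section~4 we verify the criterion for a class of Gorenstein toric rings. The required classes are lifted by means of logarithms of the toric relations.

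The main theorem is proved in Section~5. We write $K[H]$ as the degree zero part of a Gorenstein toric ring to which Section~4 applies. The product structure of Section~1 ensures that every first order deformation of $K[H]$ extends to this larger ring. Comparisons between the deformations of a ring and those of an invariant subring go back to Schlessinger, and are developed systematically in \cite{CK}.

Section~6 gives two applications. Theorem~\ref{hull} attaches to $K[H]$ a rigid ring from which all its deformations are obtained by substitution. This follows the pattern of Herzog's theory of strongly unobstructed algebras \cite{He}. Corollary~\ref{hilb} concerns Hilbert schemes. In Section~7 we state the results for bipartite graphs in terms of edge cuts. Our methods do not cover positive characteristic, nor the edge rings of non-bipartite graphs that fail to be compressed.

\section{Compressed semigroups}

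Let $H$ be a positive normal affine semigroup with minimal generators $h_1,\ldots,h_n$, and let $M=\ZZ H$ have rank $d$. We write $R=K[H]=S/I$, where $S=K[x_1,\ldots,x_n]$ and $x_i\mapsto t^{h_i}$. Let $\epsilon_1,\ldots,\epsilon_n$ be the canonical basis of $\ZZ^n$, and let $L\subset\ZZ^n$ be the relation lattice of $H$. The ideal $I$ is generated by the binomials $f_v=x^{v_+}-x^{v_-}$ with $v\in L$. The degree of $f_v$ is denoted by $h(v)\in H$.

Let $F_1,\ldots,F_r$ be the facets of the cone $\RR_+H$. The {\em support form} $\sigma_j\colon M\to\ZZ$ is the surjective homomorphism which vanishes on $F_j$ and is non-negative on $H$. By normality, $H=\{m\in M:\sigma_j(m)\geq 0 \text{ for all } j\}$.

\begin{Definition}
We call $H$ and $K[H]$ {\em compressed} if $\sigma_j(h_i)\in\{0,1\}$ for all $i$ and $j$. In this case we set $B_j=\{i\in[n]:\sigma_j(h_i)=1\}$.
\end{Definition}

For standard graded rings these are the toric rings of compressed, or $2$-level, polytopes, see \cite{OH2,Su}. Hibi rings, stable set rings of perfect graphs and the toric rings of Birkhoff polytopes are compressed. So are the edge rings of bipartite graphs (see Section~7), and hence the coordinate rings of convex polyominoes.

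For the rest of this section and the next, $H$ is compressed. We identify a linear form $\lambda$ on $M$ with the vector $(\lambda(h_1),\ldots,\lambda(h_n))$. Thus the $K$-valued linear forms make up the subspace $L^\perp\subset K^n$, and $\sigma_j$ is the indicator vector of $B_j$. We call $j$ and $l$ {\em adjacent} if $\dim F_j\cap F_l=d-2$. Since every face is spanned by the generators it contains, we have:
\begin{enumerate}
\item[(S1)] A linear form with support in $B_j$ is a multiple of $\sigma_j$. In particular, $B_l\not\subset B_j$ for $l\neq j$.
\item[(S2)] If $j$ and $l$ are adjacent, then a linear form with support in $B_j\cup B_l$ is a linear combination of $\sigma_j$ and $\sigma_l$.
\end{enumerate}

An element $u\in M$ is called {\em admissible} if $\sigma_j(u)\leq 1$ for all $j$. We then set
\[
J(u)=\{j\in[r]:\sigma_j(u)=1\}.
\]

\begin{Lemma}\label{elim}
Let $u$ be admissible, let $j,j'\in J(u)$ and let $p\in B_j\setminus B_{j'}$. Then there exists $l\in J(u)$, adjacent to $j$, with $B_l\subset (B_j\cup B_{j'})\setminus\{p\}$. In particular, $J(u)$ is connected with respect to adjacency.
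\end{Lemma}

\begin{proof}
The form $\sigma_{j'}$ is non-negative on $F_j$. The facets of $F_j$ are cut out by the $\sigma_l$ with $l$ adjacent to $j$. Hence
\[
\sigma_{j'}=c\sigma_j+\sum_{l\in\Gamma}c_l\sigma_l,
\]
where $c\in\RR$, all $c_l>0$, and all $l\in\Gamma$ are adjacent to $j$. Evaluating at the $h_i$ with $i\notin B_j\cup B_{j'}$ shows that $B_l\subset B_j\cup B_{j'}$ for all $l\in\Gamma$.

Now evaluate at $u-h_p$, where $\sigma_{j'}$ has the value $1$ and $\sigma_j$ has the value $0$. We find $l\in\Gamma$ with $\sigma_l(u)>\sigma_l(h_p)$. Since $u$ is admissible, this means that $l\in J(u)$ and $p\notin B_l$.

The set $B_l\setminus B_{j'}$ is smaller than $B_j\setminus B_{j'}$. By (S1), repeating the step leads from $j$ to $j'$.
\end{proof}

Let $u$ be admissible. Let $E(u)$ be the set of all $i$ which belong to some, but not all, of the sets $B_j$ with $j\in J(u)$. Let $D(u)\subset\QQ^n$ be the span of the differences $\sigma_j-\sigma_{j'}$ with $j,j'\in J(u)$. Its elements are linear forms which vanish at $u$ and have support in $E(u)$.

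A partition of $E(u)$ is said to {\em split} $D(u)$ if $D(u)$ is stable under the coordinate projections onto its parts. The common refinement of two such partitions again splits $D(u)$. Hence there is a finest one,
\[
E(u)=E_1\cup\cdots\cup E_{c(u)}.
\]
We call its parts the {\em blocks} of $u$, and denote the projection onto $E_k$ by $\pi_k$.

\begin{Lemma}\label{product}
Let $j,j'\in J(u)$ and let $E_k$ be a block. Then there exists $l\in J(u)$ with
\[
B_l=(B_j\cap E_k)\cup(B_{j'}\setminus E_k),\quad\text{that is,}\quad \sigma_l=\sigma_{j'}+\pi_k(\sigma_j-\sigma_{j'}).
\]
\end{Lemma}

\begin{proof}
For $a,b\in J(u)$ set $\tau_{ab}=\sigma_b+\pi_k(\sigma_a-\sigma_b)$. This is a linear form with $\tau_{ab}(u)=1$. As a vector it agrees with $\sigma_a$ on $E_k$ and with $\sigma_b$ elsewhere.

In particular, $\tau_{jj'}$ is non-negative on $H$, so it is a non-negative combination of support forms. Since $\tau_{jj'}(u)>0$, some $\sigma_l$ with $l\in J(u)$ occurs in this combination. Therefore $B_l\subset\supp\tau_{jj'}$.

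It follows that $\supp\tau_{lj}\subset B_j$ and $\supp\tau_{j'l}\subset B_{j'}$. By (S1) and evaluation at $u$ we get $\tau_{lj}=\sigma_j$ and $\tau_{j'l}=\sigma_{j'}$. Thus $\sigma_l$ agrees with $\sigma_j$ on $E_k$ and with $\sigma_{j'}$ elsewhere.
\end{proof}

Conversely, a partition whose parts have the exchange property of the lemma clearly splits $D(u)$. So $c(u)$ is the number of factors in the finest decomposition of the set system $\{B_j\cap E(u):j\in J(u)\}$ as a product.

\section{$T^1$ for compressed toric rings}

Recall that $T^1(R)$ is the quotient of $\Hom_S(I,R)$ by the submodule generated by the partial derivatives. We use the description of its graded components given in \cite{A0} and \cite[Section~3]{BHL}, in the following form.

The assignment $f_v\mapsto v\otimes t^{h(v)}$ identifies $(I/I^2)\otimes_RK[M]$ with $L\otimes K[M]$. Therefore the elements of $\Hom_S(I,R)$ of degree $-u$ are the maps
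\[
f_v\mapsto\langle\psi,v\rangle\,t^{h(v)-u},
\]
where $\psi\in K^n$ satisfies
\begin{equation}\label{cond}
\langle\psi,v\rangle=0\quad\text{for all $v\in L$ with $h(v)-u\notin H$.}
\end{equation}
We write $[\psi]$ for the class of this map in $T^1(R)_{-u}$. It is zero if and only if $\psi$ lies in the span of $L^\perp$ and the $\epsilon_i$ with $h_i-u\in H$.

\begin{Theorem}\label{T1}
Let $H$ be compressed and $u\in M$. Then $T^1(R)_{-u}=0$, unless $u$ is admissible and $|J(u)|\geq 2$. In that case fix $j_0\in J(u)$, and set $\psi_k=\pi_k(\sigma_{j_0})$ for $k=1,\ldots,c(u)$. Then the classes $[\psi_k]$ span $T^1(R)_{-u}$, with the single relation $\sum_k[\psi_k]=0$. In particular,
\[
\dim_KT^1(R)_{-u}=c(u)-1.
\]
\end{Theorem}

\begin{proof}
Let $\psi$ satisfy (\ref{cond}). Suppose first that $\sigma_j(u)\geq 2$ for some $j$. By normality, the $h_i$ with $i\notin B_j$ generate the group $\Ker\sigma_j$. Fix $i_0\in B_j$. For each other $i\in B_j$ there is thus a vector in $L$ which agrees with $\epsilon_i-\epsilon_{i_0}$ on $B_j$. These vectors, together with the vectors of $L$ which vanish on $B_j$, generate $L$. All of them satisfy $\sigma_j(h(v))\leq 1$, hence $h(v)-u\notin H$. So $\psi\in L^\perp$.

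Now let $u$ be admissible and $J=J(u)$. If $J=\emptyset$, then $-u\in H$ and all classes vanish. Assume $J\neq\emptyset$ and set $B=\bigcap_{j\in J}B_j$. We have $h_i-u\in H$ if and only if $i\in B$. We have $h(v)-u\notin H$ if and only if $v$ vanishes on $B_j$ for some $j\in J$. Thus (\ref{cond}) says that for each $j\in J$ we can write
\[
\psi=\lambda_j+\kappa_j,\qquad \lambda_j\in L^\perp,\quad \supp\kappa_j\subset B_j.
\]
After changing $\lambda_j$ by a multiple of $\sigma_j$, we may assume that $\lambda_j(u)=0$.

Let $j,l\in J$ be adjacent. Then $\kappa_j-\kappa_l$ is a linear form with support in $B_j\cup B_l$ which vanishes at $u$. By (S2) there is $c_{jl}\in K$ with $\kappa_j-\kappa_l=c_{jl}(\sigma_j-\sigma_l)$. In other words,
\begin{equation}\label{edge}
\kappa_j=\kappa_l \text{ on } B_j\cap B_l,\qquad \kappa_j=c_{jl}\text{ on } B_j\setminus B_l,\qquad \kappa_l=c_{jl}\text{ on } B_l\setminus B_j.
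\end{equation}

We claim that $\kappa_j=\kappa_{j'}$ on $B_j\cap B_{j'}$ for all $j,j'\in J$, adjacent or not. Suppose that $\kappa_j(i)\neq\kappa_{j'}(i)$ for some $i\in B_j\cap B_{j'}$, and choose such a pair with $|B_j\cup B_{j'}|$ minimal. Let $p$ be any element of $B_j\setminus B_{j'}$, and choose $l$ as in Lemma~\ref{elim}. By minimality, $\kappa_l=\kappa_{j'}$ on $B_l\cap B_{j'}$. By (\ref{edge}), $\kappa_l=\kappa_j$ on $B_l\cap B_j$. Hence $i\notin B_l$. So both $i$ and $p$ lie in $B_j\setminus B_l$, and
\[
\kappa_j(p)=c_{jl}=\kappa_j(i).
\]
This shows that $\kappa_j$ has the constant value $\kappa_j(i)$ on $B_j\setminus B_{j'}$. By symmetry, $\kappa_{j'}$ has the constant value $\kappa_{j'}(i)$ on $B_{j'}\setminus B_j$. By (S1) there exists $p'\in B_l\setminus B_j$, and this element lies in $B_{j'}\setminus B_j$. Therefore
\[
\kappa_{j'}(i)=\kappa_{j'}(p')=\kappa_l(p')=c_{jl}=\kappa_j(i).
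\]
This contradiction proves the claim.

Consequently there is a vector $\kappa\in K^n$ which agrees with $\kappa_j$ on $B_j$ for every $j\in J$. By (\ref{edge}), for adjacent $j,l\in J$ the support of $\sigma_j-\sigma_l$ lies in one level set of $\kappa$. These differences span $D(u)$, by Lemma~\ref{elim}. So the level sets of $\kappa$ on $E(u)$ split $D(u)$, and $\kappa$ is constant on each block. Hence $\kappa_{j_0}$ is a linear combination of the $\psi_k$ and the $\epsilon_i$ with $i\in B$. Since $[\psi]=[\kappa_{j_0}]$, the class $[\psi]$ lies in the span of the $[\psi_k]$. If $|J|=1$, there are no blocks and $[\psi]=0$.

Each $\psi_k$ satisfies (\ref{cond}), because $\psi_k=\pi_k(\sigma_{j_0}-\sigma_j)+\pi_k(\sigma_j)$ and the first summand is a linear form. Moreover $\psi_k\neq 0$, since otherwise Lemma~\ref{product} would yield a set $B_l$ properly containing $B_{j_0}$. Finally, $\sum_ka_k[\psi_k]=0$ if and only if $\sum_ka_k\psi_k$ becomes a linear form after adding a vector with support in $B$. By (S1), this holds if and only if all $a_k$ are equal.
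\end{proof}

\section{Obstructions and local cohomology}

In this section $S$ is a polynomial ring over $K$ in which some variables may be inverted, and $R=S/I$. We refer to \cite{Sch,Se} for the following standard facts.

Every deformation $R_A$ of $R$ over an Artin ring $A$ has the form $S_A/I_A$, where $S_A=S\otimes_KA$. Since flat $A$-modules are free, it can also be viewed as a commutative and associative $A$-bilinear product on $R\otimes_KA$.

A surjection $A'\to A$ is a {\em small extension} if its kernel is a one-dimensional space $K\zeta$. Suppose that the product $*$ on $R\otimes_KA'$ is a lifting of $R_A$. Then the liftings of $R_A$ are the products $*+\zeta\gamma$, where $\gamma\colon R\times R\to R$ is a symmetric Hochschild cocycle. Such cocycles modulo coboundaries form $T^1(R)$, and changing $\gamma$ by a coboundary gives an isomorphic lifting.

The next lemma is a version of the $T^1$-lifting principle \cite{R,Ka,FM}. We include a proof, because $T^1(R)$ has infinite dimension in our applications.

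\begin{Lemma}\label{lifting}
Suppose that for every deformation $R_A=S_A/I_A$ and every exact sequence $0\to K\to N'\to N\to 0$ of finite $A$-modules, the map
\[
\Hom_{S_A}(I_A,R_A\otimes_AN')\to\Hom_{S_A}(I_A,R_A\otimes_AN)
\]
is surjective. Then $R$ is unobstructed.
\end{Lemma}

\begin{proof}
First let $A'\to A$ be a small extension of standard graded Artin rings with homogeneous kernel $K\zeta$. The maximal ideals $N'=\mm_{A'}$ and $N=\mm_A$ are $A$-modules. The Euler derivation gives ring homomorphisms
\[
A'\to A\ltimes N'\quad\text{and}\quad A\to A\ltimes N,\qquad a\mapsto(\bar a,(\deg a)a)
\]
for homogeneous $a$, where $\bar a$ is the image of $a$ in $A$. Since $\deg\zeta\neq 0$ in $K$, they identify $A'$ with the fiber product of $A$ and $A\ltimes N'$ over $A\ltimes N$.

Base change of $R_A$ along $A\to A\ltimes N$ gives an embedded deformation which reduces to $R_A$ modulo $N$. Such deformations are classified, functorially in $N$, by $\Hom_{S_A}(I_A,R_A\otimes_AN)$. By assumption it therefore lifts to $A\ltimes N'$. The fiber product of this lifting with $R_A$ is a lifting of $R_A$ to $A'$, see \cite[Lemma~3.4]{Sch}.

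Now call a deformation {\em good} if it is obtained by base change from a deformation over a standard graded Artin ring $C$. Let $R_A$ be good, and let $A'\to A$ be any small extension. By the first step we may assume that $C=K[s_1,\ldots,s_e]/(s)^\nu$ with $\nu$ as large as we wish. Then $C\to A$ lifts to $A'$. Hence $R_A$ has a lifting, which is induced from the product $*$ over $C$.

Any other lifting differs from this one by a cocycle $\gamma$. It is induced, via $z\mapsto\zeta$, from the product $*+z\gamma$ over the standard graded ring $C[z]/(z^2,zs_1,\ldots,zs_e)$. So a good deformation lifts, and all its liftings are good. By induction on the length of $A$ all deformations are good, and the assertion follows.
\end{proof}

\begin{Proposition}\label{criterion}
Let $R=S/I$ be a Cohen--Macaulay domain of codimension $q$ with $\Ext^q_S(R,S)\cong R$. If the natural map
\[
\Ext_S^{q+1}(S/I^2,S)\to H^{q+1}_I(S)
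\]
is injective, then $R$ is unobstructed.
\end{Proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lifting}. Let $R_A=S_A/I_A$ be a deformation. For a finite $A$-module $N$ write $S_N=S\otimes_KN$.

By flatness, a free $S_A$-resolution of $R_A$ reduces to a free $S$-resolution of $R$. Hence $\Ext^i_{S_A}(R_A,S)=\Ext^i_S(R,S)$. By induction on the length of $N$ we get $\Ext^i_{S_A}(R_A,S_N)=0$ for $i\neq q$. So $\Ext^q_{S_A}(R_A,S_N)$ is an exact functor of $N$. It therefore equals $W\otimes_AN$, where $W=\Ext^q_{S_A}(R_A,S_A)$ is flat over $A$. Since $W\otimes_AK\cong R$, we have $W\cong R_A$. By change of rings,
\[
\Hom_{S_A}(I_A,R_A\otimes_AN)\cong\Ext^q_{S_A}(I_A/I_A^2,S_N),
\]
functorially in $N$.

Set $Q=S_A/I_A^2$. Since $\Ext^{q+1}_{S_A}(R_A,S_N)=0$, the module on the right is a quotient of $\Ext^q_{S_A}(Q,S_N)$. Thus it suffices to show that for each exact sequence $0\to K\to N'\to N\to 0$ the connecting map $\partial$ in the following commutative diagram is zero:
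\[
\begin{array}{ccc}
\Ext^q_{S_A}(Q,S_N)&\stackrel{\partial}{\longrightarrow}&\Ext^{q+1}_{S_A}(Q,S)\\[2pt]
\downarrow&&\downarrow\alpha\\[2pt]
H^q_{I_A}(S_N)&\longrightarrow&H^{q+1}_{I_A}(S).
\end{array}
\]
The ideals $I_A$ and $IS_A$ have the same radical. Hence $H^i_{I_A}(S_N)=H^i_I(S)\otimes_KN$, which is exact in $N$. So the lower map is zero, and it remains to show that $\alpha$ is injective.

Consider the spectral sequence
\[
E_2^{p,i}=\Ext^p_S(\Tor_i^A(Q,K),S)\ \Longrightarrow\ \Ext^{p+i}_{S_A}(Q,S).
\]
At the generic point of $R$ the ideal $I_A$ is generated by a regular sequence. There $I_A/I_A^2$ is free over $R_A$, and $Q$ is flat over $A$. So for $i\geq 1$ the support of $\Tor_i^A(Q,K)$ has codimension at least $q+1$, and $E_2^{p,i}=0$ for $p\leq q$. It follows that the edge map
\[
\Ext^{q+1}_S(S/I^2,S)\to\Ext^{q+1}_{S_A}(Q,S)
\]
is surjective. Its composition with $\alpha$ is the map in the statement, which is injective. Hence $\alpha$ is injective.
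\end{proof}

We shall also need the graded form of unobstructedness.

\begin{Lemma}\label{graded}
Let $R$ be $\ZZ$-graded and unobstructed. Then every graded deformation of $R$ over $A$, where $A$ is placed in degree $0$, lifts to a graded deformation along every small extension $A'\to A$.
\end{Lemma}

\begin{proof}
Write the deformation as a graded product on $R\otimes_KA$, and let $*$ be any lifting. For homogeneous $f,g\in R$ let $f*_0g$ be the component of $f*g$ of degree $\deg f+\deg g$. All other components are multiples of $\zeta$. Since $\zeta^2=0$, the component of $(f*g)*h$ of degree $\deg f+\deg g+\deg h$ is $(f*_0g)*_0h$. The same holds for $f*(g*h)$. Hence $*_0$ is associative, and it is a graded lifting.
\end{proof}

\section{Logarithms of toric relations}

We return to the notation $R=K[H]=S/I$ of Section~1, but in this section $H$ need not be compressed. Let $\mm=(x_1,\ldots,x_n)$. By Hochster's theorem $R$ is Cohen--Macaulay, see \cite[Theorem~6.3.5]{BH}.

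\begin{Theorem}\label{log}
Let $H$ be a positive normal affine semigroup of rank $d$. Suppose that $R$ is regular in codimension $2$ and a complete intersection in codimension $3$. Then for all $k\geq 2$ the map
\[
H^{d-1}_\mm(S/I^k)\to H^{d-1}_\mm(S/I^2)
\]
is surjective.
\end{Theorem}

\begin{proof}
For a face $F$ of $\RR_+H$, let $M_F\subset M\otimes K$ be the span of the $h_i\in F$. For $h\in H$, let $F(h)$ be the smallest face containing $h$. We use Danilov's module of differentials \cite{D},
\[
\widetilde\Omega=\bigoplus_{h\in H}t^h\otimes M_{F(h)}\subset R\otimes M.
\]
Let $\Phi=\bigoplus_iR\,dx_i$, and define $\Phi\to\widetilde\Omega$ by $dx_i\mapsto t^{h_i}\otimes h_i$. Denote the image of this map by $\Omega'$ and its kernel by $Z$. Differentiation gives a map $I/I^2\to Z$.

At a prime of height at most $3$, the ring $R$ is a complete intersection which is regular in codimension $2$. There $I/I^2\to\Phi$ is injective and $\Omega_{R/K}$ is reflexive. The map $\Omega_{R/K}\to\widetilde\Omega$ is bijective in codimension $1$, and $\widetilde\Omega$ is torsionfree. Hence this map is bijective at all primes of height at most $3$. It follows that $\widetilde\Omega/\Omega'$, and the kernel and cokernel of $I/I^2\to Z$, have dimension at most $d-4$. Since $R$ and $\Phi$ have depth $d$, we obtain isomorphisms
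\begin{equation}\label{chain}
H^{d-1}_\mm(S/I^2)\cong H^{d-1}_\mm(I/I^2)\cong H^{d-1}_\mm(Z)\cong H^{d-2}_\mm(\Omega')\cong H^{d-2}_\mm(\widetilde\Omega).
\end{equation}

Filter $\widetilde\Omega$ by the dimension of $F(h)$. The quotients are direct sums of modules $\omega_F\otimes M_F$, where $\omega_F\subset K[H\cap F]$ is spanned by the monomials in the relative interior of $F$. This is the canonical module of $K[H\cap F]$, see \cite[Theorem~6.3.5]{BH}. Its only non-zero local cohomology module is the graded dual of $K[H\cap F]$. Therefore the modules in (\ref{chain}) are concentrated in the degrees $-b$ with $b\in H$. Fix such an element $b=\sum_ic_ih_i$, with $c\in\NN^n$.

We compute local cohomology by the \v Cech complex on $x_1,\ldots,x_n$. For $\Lambda\subset[n]$ let $x_\Lambda=\prod_{i\in\Lambda}x_i$, and let $F_\Lambda$ be the smallest face containing the $h_i$ with $i\in\Lambda$. If $b\in F_\Lambda$, we set
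\[
V_\Lambda=\bigoplus_{h_i\in F_\Lambda}K\epsilon_i,\qquad L_\Lambda=(L\otimes K)\cap V_\Lambda,\qquad M_\Lambda=M_{F_\Lambda}.
\]
If $b\notin F_\Lambda$, we let these three spaces be zero. They increase with $\Lambda$. With the usual signs they form an exact sequence of complexes
\[
0\to L^\bullet\to V^\bullet\to M^\bullet\to 0.
\]
The assignment $\epsilon_i\mapsto t^{-b-h_i}dx_i$ maps this sequence to the degree $-b$ part of the sequence of \v Cech complexes of $0\to Z\to\Phi\to\Omega'\to 0$.

Let $g=\sum_{i\in\Lambda}h_i$. If $b\notin F_\Lambda$, then $\nu g-b\notin H$ for all $\nu$. If $b\in F_\Lambda$, then for large $\nu$ the element $\nu g-b$ lies in $H$ and in the relative interior of $F_\Lambda$. Hence
\[
(\widetilde\Omega_{x_\Lambda})_{-b}=t^{-b}\otimes M_\Lambda.
\]
Thus $M^\bullet$ is the whole degree $-b$ part of the \v Cech complex of $\widetilde\Omega$, and therefore also of $\Omega'$. Comparing connecting maps and using (\ref{chain}), we see that
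\begin{equation}\label{onto}
H^{d-1}(L^\bullet)\to H^{d-1}_\mm(Z)_{-b}\quad\text{is surjective.}
\end{equation}

Suppose that $b\in F_\Lambda$. Each $x_i$ with $h_i\in F_\Lambda$ is a unit in $R_{x_\Lambda}$, and hence in $(S/I^k)_{x_\Lambda}$. In particular $x^c$ is a unit. For $v\in L\cap V_\Lambda$ the unit $x^v$ is congruent to $1$ modulo the nilpotent ideal $(I/I^k)_{x_\Lambda}$. Since $K$ has characteristic $0$, we can form
\[
\ell_k(v)=x^{-c}\log x^v\in(I/I^k)_{x_\Lambda}.
\]
This expression is additive in $v$ and compatible with enlarging $\Lambda$. So it defines a map $\ell_k$ from $L^\bullet$ to the \v Cech complex of $I/I^k$, and $\ell_k$ reduces to $\ell_2$ modulo $I^2$.

The image of $\ell_2(v)$ in $Z_{x_\Lambda}$ is $t^{-b}\sum_iv(i)\,t^{-h_i}dx_i$. Hence the map (\ref{onto}) is induced by $\ell_2$. By (\ref{chain}), every class in $H^{d-1}_\mm(S/I^2)_{-b}$ is therefore of the form $\ell_2(z)$ with $z\in H^{d-1}(L^\bullet)$. The class $\ell_k(z)$ is a preimage in $H^{d-1}_\mm(S/I^k)$.
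\end{proof}

\begin{Corollary}\label{gorenstein}
Let $H$ be a normal affine semigroup, possibly with non-zero units. Suppose that some element of $\ZZ H$ has the value $1$ under all support forms, and that $K[H]$ is regular in codimension $2$ and a complete intersection in codimension $3$. Then $K[H]$ is unobstructed.
\end{Corollary}

\begin{proof}
Suppose first that $H$ is positive. By the first assumption the interior monomials span a principal ideal, so the canonical module is free. Let $q=n-d$. By Theorem~\ref{log} and graded local duality, the maps $\Ext^{q+1}_S(S/I^2,S)\to\Ext^{q+1}_S(S/I^k,S)$ are injective. Their direct limit is the map in Proposition~\ref{criterion}, which therefore applies.

In general $H\cong H'\times\ZZ^e$ with $H'$ positive. The hypotheses of Proposition~\ref{criterion} hold for $K[H']$, and they are preserved under tensoring with $K[\ZZ^e]$.
\end{proof}

\section{Deformations of compressed toric rings}

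Let $H$ be compressed again. On $M^+=M\oplus\ZZ$ we consider the linear forms $\sigma_j^+(m,e)=\sigma_j(m)+e$, and we set
\[
H^+=\{a\in M^+:\sigma_j^+(a)\geq 0\text{ for all }j\},\qquad R^+=K[H^+].
\]
We grade $R^+$ by the last coordinate $e$. Its component of degree $0$ is $R$. In general, the component of degree $e$ is the $(-e)$th reflexive power of the canonical module of $R$.

\begin{Lemma}\label{cover}
The ring $R^+$ is unobstructed.
\end{Lemma}

\begin{proof}
Let $P$ be the convex hull of $\sigma_1,\ldots,\sigma_r$ in $\Hom(M,\RR)\subset\RR^n$. It lies in the unit cube, and its lattice points are integer vectors. So every lattice point of $P$ is a vertex of the cube, and hence of $P$. In particular the $\sigma_j^+$ are the support forms of $H^+$. They all have the value $1$ at $(0,1)$.

The edges of $P$ have lattice length $1$. A lattice polygon whose only lattice points are its vertices is equivalent to the unit triangle or the unit square. The dual cone of $\RR_+H^+$ is the cone over $P\times\{1\}$. Hence the toric variety of $R^+$ is smooth along all orbits of codimension at most $2$. Along an orbit of codimension $3$ it is smooth, or it is the product of a torus with the hypersurface $xy=zw$. Now Corollary~\ref{gorenstein} applies.
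\end{proof}

The next statement is the point where the product structure of Section~1 is used. The cocycles in its proof are those which belong to Minkowski decompositions in Altmann's theory \cite{A1,AS}.

\begin{Proposition}\label{extend}
Every class in $T^1(R)$ is represented by the restriction to $R$ of a symmetric cocycle of $R^+$ which is homogeneous of degree $0$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{T1} it suffices to treat a class $[\psi_k]\in T^1(R)_{-u}$, where $u$ is admissible and $E_k$ is a block. For $j\in J=J(u)$ let $\beta_j$ be the linear form $\pi_k(\sigma_{j_0}-\sigma_j)$. Define
\[
\theta(m)=\max_{j\in J}\beta_j(m)\quad\text{for } m\in M,
\]
and set $\theta(m,e)=\theta(m)$. If $i\in E_k$, then some $\sigma_j$ with $j\in J$ vanishes on $h_i$. Hence $\theta(h_i)=\psi_k(i)$ for all $i\in[n]$.

We claim that
\begin{equation}\label{linear}
\theta(m,e)=\beta_j(m)\quad\text{if } j\in J,\ (m,e)\in H^+\text{ and }\sigma_j^+(m,e)=0.
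\end{equation}
Indeed, the assumptions give $\sigma_j(m)=-e\leq\sigma_l(m)$ for all $l$. Let $j'\in J$. By Lemma~\ref{product} there is an $l$ with $\sigma_l=\sigma_j+\pi_k(\sigma_{j'}-\sigma_j)=\sigma_j+\beta_j-\beta_{j'}$. Therefore $\beta_j(m)\geq\beta_{j'}(m)$, as claimed.

Put $u^+=(u,0)$. For $a,b\in H^+$ define
\[
\gamma(t^a,t^b)=\big(\theta(a)+\theta(b)-\theta(a+b)\big)\,t^{a+b-u^+}\in K[M^+].
\]
This is the coboundary of the linear map $R^+\to K[M^+]$ with $t^a\mapsto\theta(a)t^{a-u^+}$. So $\gamma$ is a symmetric cocycle, and it has degree $0$.

Its values lie in $R^+$. For if $a+b-u^+\notin H^+$, then $\sigma_j^+(a+b)<\sigma_j(u)\leq 1$ for some $j$. Hence $j\in J$, and $\sigma_j^+$ vanishes on $a$, $b$ and $a+b$. By (\ref{linear}) the coefficient is then zero.

Finally consider the first order deformation of $R$ with product $fg+\varepsilon\gamma(f,g)$, where $\varepsilon^2=0$. In it, a monomial $x^c$ of degree $h$ in the generators has the value
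\[
t^h+\varepsilon\big(\langle\psi_k,c\rangle-\theta(h)\big)t^{h-u}.
\]
So $f_v$ has the value $\varepsilon\langle\psi_k,v\rangle t^{h(v)-u}$. Up to sign, the class of this deformation is $[\psi_k]$.
\end{proof}

\begin{Theorem}\label{main}
Let $H$ be a compressed affine semigroup and $K$ a field of characteristic $0$. Then $R=K[H]$ is unobstructed. Moreover, every deformation of $R$ over an Artin ring is the degree $0$ part of a graded deformation of $R^+$.
\end{Theorem}

\begin{proof}
Let $A'\to A$ be a small extension. Suppose that $R_A$ is the degree $0$ part of a graded deformation $R_A^+$. By Lemmas~\ref{cover} and~\ref{graded}, $R_A^+$ has a graded lifting $*$ to $A'$. The degree $0$ part of this lifting is a lifting of $R_A$.

Any other lifting of $R_A$ differs from this one by a class in $T^1(R)$. Choose for this class a cocycle $\gamma$ of $R^+$ as in Proposition~\ref{extend}. Then the other lifting is isomorphic to the degree $0$ part of the graded deformation $*+\zeta\gamma$.

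Both assertions now follow by induction on the length of $A$.
\end{proof}

\begin{Remark}\label{T2}
The theorem is not explained by the vanishing of $T^2$. The Segre ring of $\PP^1\times\PP^1\times\PP^1$ is compressed and Gorenstein, with $d=4$ and $r=6$. By (\ref{chain}) and duality, $T^2(R)=\Ext^1_R(I/I^2,R)$ is dual to $H^2_\mm(\widetilde\Omega)$. Since the cube is a simple polytope, the support forms give an exact sequence
\[
0\to\widetilde\Omega\to R\otimes M\to\bigoplus_{j=1}^6K[H\cap F_j]\to K^2\to 0.
\]
Hence $\dim_KT^2(R)=2$. The tensor product of this ring with $K[x,y,z,w]/(xy-zw)$ is compressed, and it has both $T^1\neq0$ and $T^2\neq 0$.
\end{Remark}

\section{Rigid deformations and Hilbert schemes}

A complete local ring $K[[y]]/\mathfrak a$ is called {\em rigid} if every homomorphism $\mathfrak a\to K[[y]]/\mathfrak a$ is a linear combination of the partial derivatives. We denote by $\widehat R$ the completion of $R$ at its graded maximal ideal.

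\begin{Theorem}\label{hull}
Let $R=S/(f_1,\ldots,f_p)$ be a compressed toric ring, and suppose that $T^1(R)$ is generated by $e$ elements. Then there exist $G_1,\ldots,G_p\in S[[s_1,\ldots,s_e]]$ with $G_i(x,0)=f_i$ such that:
\begin{enumerate}
\item[(a)] The ring $\widetilde R=K[[x,s]]/(G_1,\ldots,G_p)$ is a rigid normal Cohen--Macaulay domain. The elements $s_1,\ldots,s_e$ form a regular sequence on $\widetilde R$, and $\widetilde R/(s)=\widehat R$.
\item[(b)] Up to isomorphism, the deformations of $R$ over an Artin ring $A$ are exactly the rings $S_A/(G_1(x,g),\ldots,G_p(x,g))$, where $g=(g_1,\ldots,g_e)$ is an arbitrary sequence in $\mm_AS_A$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_e\in\Hom_S(I,R)$ represent generators of $T^1(R)$. The equations $f_i+\sum_ks_k\varphi_k(f_i)$ define a deformation over $K[s]/(s)^2$. By Theorem~\ref{main} it lifts successively to $K[s]/(s)^\nu$ for all $\nu$. Lifting the equations at each step, we obtain the $G_i$. By flatness, every relation among the $f_i$ lifts to a relation among the $G_i$ over $S[[s]]$.

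(a) By the local flatness criterion $\widetilde R$ is flat over $K[[s]]$, so $s$ is a regular sequence. Since $\widehat R$ is normal and Cohen--Macaulay, so is $\widetilde R$.

Let $\widetilde I=(G_1,\ldots,G_p)$. For a finite $\widetilde R$-module $C$ let $\mathcal T(C)$ be the cokernel of the map $C^{n+e}\to\Hom(\widetilde I,C)$ given by the partial derivatives. By the snake lemma, $\mathcal T$ is half exact. By flatness, $\Hom(\widetilde I,\widehat R)=\Hom_S(I,R)\otimes_R\widehat R$, and here $\partial/\partial s_k$ induces $\varphi_k$. Hence $\mathcal T(\widehat R)=0$.

Set $C_k=\widetilde R/(s_1,\ldots,s_k)$. If $\mathcal T(C_{k+1})=0$, then $\mathcal T(C_k)=s_{k+1}\mathcal T(C_k)$, and so $\mathcal T(C_k)=0$ by Nakayama's lemma. By descending induction we get $\mathcal T(\widetilde R)=0$.

(b) The substitution is defined because the $g_k$ are nilpotent. It yields a flat deformation because the relations lift. Let $A'\to A$ be a small extension and let $g'$ be a lifting of $g$. Replacing $g_k'$ by $g_k'+\zeta b_k$ with $b_k\in S$ changes the lifted deformation by the class of $\sum_kb_k\varphi_k$. Every class in $T^1(R)$ has this form. So all deformations are obtained, by induction on the length of $A$.
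\end{proof}

\begin{Corollary}\label{hilb}
The following subschemes are smooth points of their Hilbert schemes:
\begin{enumerate}
\item[(a)] every $X=\Proj R\subset\PP^N$, where $R=K[y_0,\ldots,y_N]/\mathfrak a$ is isomorphic to a standard graded compressed toric ring;
\item[(b)] every subscheme of $\PP^N$ whose ideal has such an ideal $\mathfrak a$ as its initial ideal with respect to a weight vector;
\item[(c)] every Schubert variety of a Grassmannian, in the Pl\"ucker embedding.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) We may assume that $\dim R\geq 2$. Since $R$ is Cohen--Macaulay with negative $a$-invariant, we have $H^0(X,\mathcal O(k))=R_k$ and $H^1(X,\mathcal O(k))=0$ for $k\geq 0$. So for each embedded deformation $X_A\subset\PP^N_A$, the ring $\bigoplus_{k\geq 0}H^0(X_A,\mathcal O(k))$ is a graded deformation of $R$. By Theorem~\ref{main} and Lemma~\ref{graded} it lifts to a graded deformation along any small extension. Lifting the images of the $y_i$ gives an embedded lifting of $X_A$. Hence the Hilbert scheme is smooth at $X$.

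(b) The smooth locus of the Hilbert scheme is open and stable under the diagonal torus, and $X$ lies in the closure of the orbit of the given subscheme.

(c) For a suitable weight vector, the initial ideal of the ideal of a Schubert variety defines the Hibi ring of the corresponding Bruhat interval, see \cite{GL}. Hibi rings are compressed, so (b) applies.
\end{proof}

\section{Bipartite graphs}

Let $G$ be a connected bipartite graph with parts $U$ and $W$. Its edge ring $K[G]$ is the toric ring of the semigroup generated by the vectors $\delta_i+\delta_j$ with $\{i,j\}\in E(G)$. This semigroup is normal, see \cite{OH1}.

Let $X$ be a set of vertices such that each edge with exactly one end in $X$ has this end in $U$. The set of these edges, if non-empty, is called a {\em directed cut}. Its indicator vector is the linear form
\[
\sigma_X(u)=\sum_{i\in X\cap U}u_i-\sum_{j\in X\cap W}u_j.
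\]
A directed cut which is minimal under inclusion is called a {\em directed bond}.

Every real linear form on $\ZZ H$ is given by a function $p$ on the vertices, its value on the edge $\{i,j\}$ with $i\in U$ being $p(i)-p(j)$. If all these values are non-negative, then the form is a non-negative combination of the forms $\sigma_X$ with $X=\{i:p(i)\geq c\}$, $c\in\RR$. Hence every support form is one of the $\sigma_X$. So $K[G]$ is compressed, and the sets $B_j$ are the directed bonds. Theorems~\ref{T1}, \ref{main} and~\ref{hull} now read as follows.

\begin{Corollary}\label{graphs}
Let $G$ be a connected bipartite graph.
\begin{enumerate}
\item[(a)] The edge ring $K[G]$ is unobstructed, and its completion is the quotient of a rigid normal Cohen--Macaulay domain by a regular sequence.
\item[(b)] Suppose that $\sigma_X(u)\leq 1$ for all directed bonds, with equality for at least two of them. Let $c$ be the number of factors in the finest product decomposition of the family of bonds with $\sigma_X(u)=1$, after deleting the edges common to all of them. Then $\dim_KT^1(K[G])_{-u}=c-1$. All other components of $T^1(K[G])$ vanish.
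\end{enumerate}
\end{Corollary}

Part (a) also holds for disconnected graphs, since a product of compressed semigroups is compressed.

\begin{Example}
Let $G$ be the complete bipartite graph with parts $\{1,2,3\}$ and $\{4,5,6\}$, with the edge $16$ removed. By \cite[Proposition~7.1]{BHL}, $K[G]$ is inseparable but not rigid. The directed bonds are the six vertex stars and $\{24,25,34,35\}$.

The element $u=\delta_1+\delta_4+\delta_5-\delta_6$ is admissible. The bonds on which it has the value $1$ are
\[
\{14,15\},\quad\{14,24,34\},\quad\{15,25,35\},\quad\{24,25,34,35\}.
\]
Each of them is the union of one of the sets $\{14\}$, $\{25,35\}$ with one of the sets $\{15\}$, $\{24,34\}$. Hence $c(u)=2$ and $\dim_KT^1(K[G])_{-u}=1$.

In this case a rigid deformation can be written down. The ideal of $K[G]$ is generated by the five $2$-minors of
\[
\begin{pmatrix}
p_{13}&p_{14}&p_{15}\\
p_{23}&p_{24}&p_{25}\\
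p_{35}&p_{45}&*
\end{pmatrix}
\]
which do not involve the entry $*$. Up to sign, these are the $4$-Pfaffians of the generic skew-symmetric $5\times 5$ matrix $(p_{ij})$ after setting $p_{12}=p_{34}=0$. So $K[G]$ is the quotient of the coordinate ring of the Grassmannian $G(2,5)$, which is known to be rigid, by a regular sequence of length two. That ring is factorial and singular, and therefore not toric. Thus the rigid rings of Theorem~\ref{hull} cannot in general be reached by separations.
\end{Example}

\end{document}
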